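\documentclass[11pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remarks}[proposition]{Remarks}

\newcommand{\ot}{\otimes}
\newcommand{\ul}{\underline}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\HH}{{\rm HH}}
\newcommand{\id}{{\rm id}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\PrV}{{\rm Pr}_{\Vv}}

\begin{document}

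\title[Braided categories of bimodules]
{Braided categories of bimodules, H-separable algebras and idempotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16H05, 16D20, 18M15, 18N70}
\keywords{braided category, bimodule, Azumaya algebra, epimorphism of rings,
H-separable algebra, idempotent algebra.}

\begin{abstract}
Let $A$ be an algebra over a commutative ring $k$, with center $Z$. We show that
the category of $A$-bimodules has a braiding if and only if $A$ is an Azumaya
algebra over $Z$ and $k\to Z$ is an epimorphism of rings, and that the braiding
is then unique. No flatness, freeness or finiteness is assumed, and a natural
isomorphism $M\ot_AN\cong N\ot_AM$ without any axioms is already enough. This
completes the classification begun by Agore, Caenepeel and Militaru. We also
determine all prebraidings, and the coalgebras over a field whose bicomodules
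are braided. For an algebra in any presentably symmetric monoidal
$\infty$-category, a linear braiding on bimodules exists exactly when the module
category is invertible over an idempotent algebra, and it is unique up to a
contractible choice. The description by Azumaya algebras extends to connective
ring spectra, and can fail as soon as $\pi_{-1}\neq 0$.
\end{abstract}

\maketitle

\section*{Introduction}
The bimodules over an algebra $A$ over a commutative ring $k$ form a monoidal
category ${}_A\Mm_A$ under $\ot_A$. Agore, Caenepeel and Militaru \cite{ACM}
asked for a description of all its braidings. They translated the problem into
equations for an element $R\in A\ot A\ot A$, called a canonical R-matrix, and
deduced that every braiding is a symmetry. They solved these equations in two
cases. A commutative algebra has a canonical R-matrix exactly when $k\to A$ is an
epimorphism of rings, and a finite dimensional algebra over a field has one
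exactly when it is central simple. For flat $A$, they proved that a braiding
exists if the invariants functor $G=(-)^A$ is separable or, equivalently, fully
faithful. They obtained the converse, and the uniqueness of the braiding, when $A$
is a free $k$-module \cite[Theorem 2.6]{ACM}. (We use the numbering of the arXiv
version.) Later, Hermann \cite[\S 5.5]{Hermann} extended the R-matrix description
to lax braidings, and Sciandra and Simons \cite{SS} recently dualized it to
bicomodules over a coalgebra.

Our first aim is to solve the problem for all $k$ and $A$. Theorem~\ref{th:main}
states that ${}_A\Mm_A$ is braided if and only if $A$ is an Azumaya algebra over
an epimorphic extension of $k$, if and only if $G$ is fully faithful, and that
there is never more than one braiding. Much less than a braiding is needed: it
suffices that the single bimodule $A\ot A$ commutes naturally with all bimodules.
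The class of algebras that appears is an old one. These are the H-separable
algebras of Hirata \cite{Hirata} and Sugano \cite{Sugano}, whose structure is
known, see \cite[Introduction]{MM}. The new step is the passage from a braiding
to H-separability. In \cite{ACM} invariant elements of $A\ot A$ are extracted
from $R$ by means of a basis of $A$. We produce them from a second copy of $R$,
which works for every algebra. As applications, we remove the finiteness
hypothesis from the characterization of central simple algebras
(Corollary~\ref{co:field}), give a general formula for $R$
(Proposition~\ref{pr:goldman}), list all prebraidings (Theorem~\ref{th:pre}), and
decide which coalgebras carry the structure studied in \cite{SS}
(Corollary~\ref{co:coalg}).

Our second aim is to remove the assumption that the base category consists of
modules over a ring. Theorem~\ref{th:base} gives a criterion for existence, and
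proves uniqueness, for algebras in any presentably symmetric monoidal
$\infty$-category. This covers superalgebras, sheaves of algebras, dg algebras and
ring spectra. Epimorphisms of rings are replaced by idempotent algebras in the
sense of Lurie \cite{HA}. The Azumaya property is replaced by invertibility of
the module category, as in the work of To\"en \cite{Toen} and of Antieau and
Gepner \cite{AnG}. For connective ring spectra we recover the explicit
classification (Theorem~\ref{th:conn}). Example~\ref{ex:sharp} shows that
connectivity cannot be omitted there.

\section{Preliminary}
\subsection*{Azumaya algebras and epimorphisms}
Until the end of Section~\ref{se:rings}, $k$ is a commutative ring, $\ot=\ot_k$,
and $A$ is a $k$-algebra with center $Z$. The left and right actions of $k$ on a
bimodule are assumed to agree. We write $A^{(n)}$ for the $n$-th tensor power of
$A$. With the outer actions, $A^{(2)}$ is the free bimodule on $1\ot 1$. The
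functor $F=A\ot -:\ \Mm_k\to{}_A\Mm_A$ has the right adjoint
$$G(M)=M^A=\{m\in M\mid am=ma\ \text{for all}\ a\in A\},$$
with counit $\varepsilon_M(a\ot m)=am$. An algebra is Azumaya if it is central and
separable. This happens if and only if the strong monoidal functor $F$ is an
equivalence \cite[Theorem III.5.1]{KO}.

A map $k\to Z$ of commutative rings is an epimorphism if and only if
$z\ot 1=1\ot z$ in $Z\ot Z$ for all $z\in Z$. In that case restriction of scalars
$\Mm_Z\to\Mm_k$ is fully faithful, and $\ot$ agrees with $\ot_Z$ on $Z$-modules,
see \cite{Silver}.

\subsection*{H-separable algebras and separable functors}
$A$ is called H-separable if the bimodule $A^{(2)}$ is a direct summand of a
finite direct sum of copies of $A$. Since $A^{(2)}$ is projective, this is
equivalent to the surjectivity of $\varepsilon_{A^{(2)}}$, that is, to the
existence of finitely many $a_i\in A$ and $e_i\in (A^{(2)})^A$ such that
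\begin{equation}\label{eq:H}
\sum_i a_ie_i=1\ot 1.
\end{equation}
By Rafael's Theorem \cite{Rafael}, the functor $G$ is separable if and only if
$\varepsilon$ has a natural right inverse.

\subsection*{Braidings and canonical R-matrices}
A prebraiding on ${}_A\Mm_A$ is a natural transformation
$c_{M,N}:\ M\ot_AN\to N\ot_AM$ such that
\begin{eqnarray}
c_{M,N\ot_AP}&=&(N\ot_Ac_{M,P})\circ(c_{M,N}\ot_AP),\label{eq:hex1}\\
c_{M\ot_AN,P}&=&(c_{M,P}\ot_AN)\circ(M\ot_Ac_{N,P}).\label{eq:hex2}
\end{eqnarray}
A braiding is an invertible prebraiding. Summation is understood in expressions
such as $R=R^1\ot R^2\ot R^3\in A^{(3)}$, and $r$ denotes a second copy of $R$.
By \cite[Theorems 2.1 and 2.2]{ACM}, the braidings are the maps
$$c_{M,N}(m\ot_An)=R^1nR^2\ot_AmR^3$$
where $R$ is a canonical R-matrix. This means that
\begin{eqnarray}
R^1\ot aR^2\ot R^3&=&R^1\ot R^2\ot R^3a\quad\text{for all}\ a\in A,\label{eq:C}\\
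R^1R^2\ot R^3&=&1\ot 1,\label{eq:N}
\end{eqnarray}
and $R^2\ot R^3R^1=1\ot 1$. The last equation will turn out to be redundant.

\section{The classification of braidings}\label{se:rings}
We begin with some consequences of \eqref{eq:C} and \eqref{eq:N} alone.

\begin{lemma}\label{le:R}
Let $R\in A^{(3)}$ satisfy \eqref{eq:C} and \eqref{eq:N}. Then, for all $a\in A$
and $z\in Z$,
\begin{eqnarray}
R^1aR^2\ot R^3&=&1\ot a,\label{eq:a}\\
R^1\ot R^2aR^3&=&a\ot 1,\label{eq:b}\\
z\ot 1&=&1\ot z\quad\text{in}\ A^{(2)}.\label{eq:z}
\end{eqnarray}
Moreover, $R$ is the only solution of \eqref{eq:C} and \eqref{eq:N}.
\end{lemma}

\begin{proof}
By \eqref{eq:C} and \eqref{eq:N}, $R^1aR^2\ot R^3=R^1R^2\ot R^3a=1\ot a$. This is
\eqref{eq:a}. For $a=z$ its left hand side also equals $z\ot 1$, which gives
\eqref{eq:z}.

Write $x\ot y=R^1\ot R^2aR^3$, with summation understood. By \eqref{eq:C}, we have
$x\ot by=x\ot yb$ for every $b\in A$. Hence
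$$x\ot 1\ot y\overset{\eqref{eq:a}}{=}x\ot r^1yr^2\ot r^3=x\ot yr^1r^2\ot r^3
\overset{\eqref{eq:N}}{=}x\ot y\ot 1.$$
Multiplying the first two factors gives $x\ot y=xy\ot 1$. Since
$xy=R^1R^2aR^3=a$ by \eqref{eq:N}, we obtain \eqref{eq:b}.

If $S$ is another solution, then \eqref{eq:a} for $S$, followed by \eqref{eq:b}
for $R$, gives
$$R^1\ot R^2\ot R^3=R^1\ot R^2S^1R^3S^2\ot S^3=S^1\ot S^2\ot S^3.\qedhere$$
\end{proof}

\begin{theorem}\label{th:main}
Let $k$ be any commutative ring and $A$ any $k$-algebra, with center $Z$. The
following assertions are equivalent:
\begin{enumerate}
\item ${}_A\Mm_A$ has a braiding;
\item there is an isomorphism $M\ot_AN\cong N\ot_AM$, natural in
$M,N\in{}_A\Mm_A$;
\item there are bimodule maps $\theta_N:\ A^{(2)}\ot_AN\to N\ot_AA^{(2)}$, natural
in $N\in{}_A\Mm_A$, such that $\theta_A$ is surjective;
\item some $R\in A^{(3)}$ satisfies \eqref{eq:C} and \eqref{eq:N};
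\item $A$ is H-separable;
\item $A$ is an Azumaya $Z$-algebra and $k\to Z$ is an epimorphism of rings;
\item $G$ is fully faithful;
\item $G$ is separable.
\end{enumerate}
In this case the braiding $c$ is unique, its canonical R-matrix is the element in
$(4)$, and $A\ot_Z-:\ \Mm_Z\to{}_A\Mm_A$ is an equivalence of symmetric monoidal
categories. Every natural transformation $M\ot_AN\to N\ot_AM$ equals $zc$ for a
unique $z\in Z$.
\end{theorem}

\begin{proof}
$\ul{(1)\Rightarrow(2)\Rightarrow(3)}$ and $\ul{(7)\Rightarrow(8)}$ are clear.

$\ul{(3)\Rightarrow(4)}$. We view $\theta_N$ as a map $A\ot N\to N\ot A$. As
$A^{(2)}$ is projective, $\theta_A$ has a right inverse $\gamma$ in ${}_A\Mm_A$.
After replacing $\theta_N$ by $\theta_N\circ(\gamma\ot_AN)$, we may assume that
$\theta_A=\id$. Following \cite{ACM}, put $R=\theta_{A^{(2)}}(1\ot 1\ot 1)$.
Naturality with respect to the map $A^{(2)}\to N$, $a\ot b\mapsto anb$, shows that
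$$\theta_N(1\ot n)=R^1nR^2\ot R^3.$$
The equality $\theta_N(1\ot na)=\theta_N(1\ot n)a$, for $N=A^{(2)}$ and
$n=1\ot 1$, is \eqref{eq:C}. The equality $\theta_A(1\ot 1)=1\ot 1$ is
\eqref{eq:N}.

$\ul{(4)\Rightarrow(5)}$. For $a,b\in A$, define
$$\pi(a,b)=r^2ar^1\ot br^3\in A^{(2)}.$$
It follows from \eqref{eq:C} that $x\pi(a,b)=\pi(a,b)x$ for all $x\in A$. Thus
each $\pi(a,b)$ lies in $(A^{(2)})^A$. Now
$$R^1\pi(R^2,R^3)=R^1r^2R^2r^1\ot R^3r^3\overset{\eqref{eq:a}}{=}r^1\ot r^2r^3
\overset{\eqref{eq:b}}{=}1\ot 1,$$
and this is a relation of the form \eqref{eq:H}.

$\ul{(5)\Rightarrow(6)}$. This implication is classical
\cite{Hirata,Sugano,MM}, and Lemma~\ref{le:R} gives a short proof. Take $a_i$ and
$e_i=e_i^1\ot e_i^2$ as in \eqref{eq:H}. Then $\sum_ia_i\ot e_i$ satisfies
\eqref{eq:C} and \eqref{eq:N}. The maps $f_i(a)=e_i^1ae_i^2$ are $Z$-linear and
take values in $Z$, and \eqref{eq:b} shows that $a=\sum_ia_if_i(a)$ for all $a$.
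Hence $A$ is a finitely generated $Z$-module, and the ideal
$J=\{f(1)\mid f\in\Hom_Z(A,Z)\}$ of $Z$ satisfies $JA=A$. By Nakayama's Lemma,
$(1-j)A=0$ for some $j\in J$, so $j=1$. We have found a $Z$-linear map
$\lambda:\ A\to Z$ with $\lambda(1)=1$.

Applying $\lambda\ot\lambda$ to \eqref{eq:z}, we see that $k\to Z$ is an
epimorphism. The element $e=\sum_i\lambda(a_i)e_i$ lies in $(A^{(2)})^A$, and its
image under the multiplication map is
$$\sum_i\lambda(a_i)f_i(1)=\lambda\Bigl(\sum_ia_if_i(1)\Bigr)=1.$$
So $A$ is separable over $k$, and therefore over its center.

$\ul{(6)\Rightarrow(1),(7)}$. Since $z\ot 1=1\ot z$, we have $zm=mz$ in every
bimodule. Thus ${}_A\Mm_A$ is also the category of bimodules over the Azumaya
$Z$-algebra $A$, and $A\ot_Z-$ is a monoidal equivalence with inverse $(-)^A$. The
switch map of $\Mm_Z$ is carried to a symmetry $c$. The functor $G$ is the
composition of this inverse equivalence and the fully faithful functor
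$\Mm_Z\to\Mm_k$.

$\ul{(8)\Rightarrow(5)}$. By Rafael's Theorem, $\varepsilon_{A^{(2)}}$ is
surjective.

It remains to prove the last statements. A natural transformation
$M\ot_ZN\to N\ot_ZM$ on $\Mm_Z$ is determined by its component at $(Z,Z)$, so it
is the switch map multiplied by a unique $z\in Z$. If it is a braiding, then $z$
is invertible and $z=z^2$ by \eqref{eq:hex1}, so $z=1$. The canonical R-matrix of
$c$ satisfies \eqref{eq:C} and \eqref{eq:N}, so it is the element in $(4)$ by
Lemma~\ref{le:R}.
\end{proof}

The next result was proved in \cite[Corollary 2.7]{ACM} under the assumption that
$A$ is finite dimensional.

\begin{corollary}\label{co:field}
Let $A\neq 0$ be an algebra over a field $k$. Then ${}_A\Mm_A$ has a braiding if
and only if $A$ is finite dimensional and central simple.
\end{corollary}

\begin{proof}
Over a field, $z\ot 1=1\ot z$ forces $z\in k$. So $(6)$ says that $A$ is an
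Azumaya $k$-algebra.
\end{proof}

The R-matrices of matrix and quaternion algebras are computed in \cite{ACM}. To
treat the general case, recall that an Azumaya $Z$-algebra has a Goldman element
$g\in A\ot_ZA$, which satisfies $gg=1\ot 1$ and $g(a\ot b)=(b\ot a)g$ for all
$a,b\in A$ \cite[IV.4.1]{KO}.

\begin{proposition}\label{pr:goldman}
If ${}_A\Mm_A$ is braided, then its canonical R-matrix is $R=(1\ot g)(g\ot 1)$.
\end{proposition}

\begin{proof}
By $(6)$, tensor powers of $A$ over $k$ and over $Z$ agree. With $h=g$, we have
$(1\ot g)(g\ot 1)=g^1\ot h^1g^2\ot h^2$. The relation $ah^1\ot h^2=h^1\ot h^2a$
gives \eqref{eq:C}. Conjugation by $g$ is the switch map and fixes $g$, so
$g^2\ot g^1=g$. Therefore
$g^1h^1g^2\ot h^2=h^1g^2\ot h^2g^1=hg=1\ot 1$, which is \eqref{eq:N}.
\end{proof}

We now drop the invertibility of $c$.

\begin{theorem}\label{th:pre}
The assignment $c\mapsto e=c_{A,A}(1)$ is a bijection from the prebraidings on
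${}_A\Mm_A$ to the idempotents $e\in Z$ such that $e\ot 1=1\ot e$ in $A^{(2)}$ and
the $k$-algebra $eA$ satisfies the conditions of Theorem~\ref{th:main}. In
particular, a prebraiding with $c_{A,A}=\id$ is a symmetry.
\end{theorem}

\begin{proof}
Let $c$ be a prebraiding, and view $u_M=c_{M,A}$ as an endomorphism of $M$. From
\eqref{eq:hex1} and \eqref{eq:hex2} we get
\begin{equation}\label{eq:u}
u_M\circ u_M=u_M,\quad c_{M,N}=c_{M,N}\circ(u_M\ot_AN),\quad
u_{M\ot_AN}=u_M\ot_Au_N.
\end{equation}
By naturality, $u_M(m)=u^1mu^2$, where $u=u^1\ot u^2=u_{A^{(2)}}(1\ot 1)$. Since
$u_{A^{(2)}}$ is a bimodule map, $u$ is central in the algebra $A\ot A$. The first
equality in \eqref{eq:u} then shows that $u$ is idempotent. Also $e=u^1u^2$ is a
central idempotent of $A$. The third equality, for $M=N=A^{(2)}$, reads
$$u^1\ot 1\ot u^2=u^1\ot u^2v^1\ot v^2,$$
where $v=u$. Put $\bar u=u^2\ot u^1$. Multiplying the first factor by the third,
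and the first by the second, we obtain respectively
$$e\ot 1=u\bar u,\qquad u=(e\ot 1)u.$$
Hence $1\ot e=\bar uu=e\ot 1$ and $u=u\bar uu=u\bar u=e\ot 1$.

It follows that $u_M(m)=em=me$ for all $m\in M$. Thus ${}_A\Mm_A$ is the product of
the monoidal categories of bimodules over $eA$ and over $(1-e)A$. By the second
equality in \eqref{eq:u}, $c$ vanishes on the second factor. On the first factor
$c_{M,eA}=\id$, so $eA$ satisfies condition $(3)$ of Theorem~\ref{th:main}. The
last statement of that theorem shows that $c$ restricts to the unique braiding
there. So $e$ has the stated properties and determines $c$.

Conversely, an idempotent with these properties gives the same product
decomposition. The braiding on the first factor and the zero map on the second
define a prebraiding with $c_{A,A}(1)=e$.
\end{proof}

Sciandra and Simons \cite{SS} describe braidings on bicomodules by means of
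canonical R-forms. We can say exactly when these exist.

\begin{corollary}\label{co:coalg}
Let $C\neq 0$ be a coalgebra over a field. The category of $C$-bicomodules, with
the cotensor product, has a braiding if and only if $C$ is the dual of a finite
dimensional central simple algebra. The braiding is then unique.
\end{corollary}

\begin{proof}
Let $D\neq 0$ be a finite dimensional subcoalgebra of $C$. The $D$-bicomodules
form a full subcategory, on which the cotensor products over $C$ and over $D$
agree. Linear duality takes finite dimensional $D$-bicomodules to finite
dimensional $D^*$-bimodules, and the cotensor product to $\ot_{D^*}$. A braiding
therefore yields an isomorphism as in $(2)$ of Theorem~\ref{th:main} for the
finite dimensional bimodules over $A=D^*$. The proof of
$(2)\Rightarrow(3)\Rightarrow(4)$ only needs the bimodules $A$ and $A^{(2)}$. So
$D^*$ is central simple by Corollary~\ref{co:field}, and $D$ is a simple
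coalgebra. Since $C$ is the directed union of its finite dimensional
subcoalgebras, all the nonzero ones being simple, we conclude that $C=D$.

Conversely, let $C^*$ be finite dimensional and central simple. By duality, the
finite dimensional bicomodules form a monoidal category equivalent to that of
finite dimensional vector spaces, which has exactly one braiding. This braiding
extends uniquely to all bicomodules, because they are directed unions of finite
dimensional ones and the cotensor product preserves directed unions.
\end{proof}

\begin{remarks}
1. Naturality cannot be omitted from condition $(2)$. Every bimodule over the
$\mathbb R$-algebra $\CC$ is a direct sum of copies of $\CC$ and of its twist by
conjugation. So $M\ot_\CC N\cong N\ot_\CC M$ for all $M$ and $N$, although there
is no braiding.

2. Theorem~\ref{th:pre} shows that the lax braidings on ${}_A\Mm_A$ considered in
\cite{Hermann} are always braidings. If one exists, then $A$ is separable over
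$k$, so its Hochschild cohomology vanishes in all positive degrees.
\end{remarks}

\section{Bimodules over an arbitrary base}
Let $\Vv$ be a presentable symmetric monoidal $\infty$-category whose tensor
product preserves colimits in each variable. Ordinary categories with these
properties are allowed. Let $(\PrV,\boxtimes,\Vv)$ be the symmetric monoidal
$\infty$-category of presentable $\Vv$-module categories. Its morphisms, the
colimit preserving $\Vv$-module functors, will be called linear. Fix an algebra
$A$ in $\Vv$. Write $\Xx$ for the $\infty$-category of left $A$-modules and $\Bb$
for that of $A$-bimodules. We need three facts from \cite{HA}.

\begin{enumerate}
\item[(I)] $\Xx$ is dualizable in $\PrV$. Its dual $\Xx^*$ consists of the right
$A$-modules, and its endomorphism algebra $\Xx\boxtimes\Xx^*$ is $(\Bb,\ot_A)$
\cite[\S 4.8.4]{HA}. The unit of this algebra is $F=A\ot-:\ \Vv\to\Bb$. The trace
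$\Bb\to\Vv$ is Hochschild homology, $\HH(M)=A\ot_{A\ot A^{\rm op}}M$.
\item[(II)] Let $\eta:\ I\to E$ be a morphism out of the unit of a symmetric
monoidal $\infty$-category, with $\eta\ot E$ an equivalence. Then $E$ is uniquely
a commutative algebra with unit $\eta$, called an idempotent algebra. The
$E$-modules form the full subcategory of local objects, those $Y$ for which
$\eta\ot Y$ is an equivalence. It is symmetric monoidal, with the same tensor
product and with unit $E$, and $E\ot-$ is a symmetric monoidal functor to it
\cite[\S 4.8.2]{HA}.
\item[(III)] For $1\le n\le\infty$, the initial $\EE_n$-algebras in a symmetric
monoidal $\infty$-category exist, and they are the ones whose unit is an
equivalence \cite[\S 3.2.1]{HA}. In particular, they form a contractible space.
\end{enumerate}

A linear $\EE_n$-structure on $\Bb$ is a lift of the algebra $\Bb$ to an
$\EE_n$-algebra in $\PrV$. A linear braiding is a linear $\EE_2$-structure. As
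before, $G$ denotes the right adjoint of $F$. The part played by
Lemma~\ref{le:R} is now taken by the following observation.

\begin{lemma}\label{le:dual}
Let $X$ be a dualizable object of a symmetric monoidal category. Let
$E=X\ot X^*$ be its endomorphism algebra, with multiplication $\mu$, unit
$\eta:\ I\to E$ and trace $t:\ E\to I$. The following assertions are equivalent:
\begin{enumerate}
\item[(a)] $E$ is commutative;
\item[(b)] $\eta t\eta t=\id_E$;
\item[(c)] $\eta$ has a right inverse;
\item[(d)] $\mu$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\sigma$ for the symmetry.

$\ul{\rm (a)\Rightarrow(b)}$. The algebra $E\ot E$ is the endomorphism algebra of
$X\ot X$. Let $g:\ I\to E\ot E$ correspond to $\sigma_{X,X}$, so that the square
of $g$ in this algebra is the unit. We have
\begin{equation}\label{eq:tr}
\mu\circ(\mu\ot E)\circ(E\ot\sigma_{E,E})\circ(g\ot E)=\eta t.
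\end{equation}
Indeed, on both sides the incoming $X$ is joined to the incoming $X^*$, the
outgoing $X$ is joined to the outgoing $X^*$, and there are no closed loops. The
two sides are therefore equal by coherence for duals \cite{KL}. For matrices,
\eqref{eq:tr} is the formula $\sum_{i,j}e_{ij}ae_{ji}={\rm tr}(a)1$.

If $E$ is commutative, then $\mu$ is an algebra map, so the square of
$\delta=\mu g:\ I\to E$ is the unit. Moreover, \eqref{eq:tr} then says that
$\eta t$ is multiplication by $\delta$. This proves (b).

$\ul{\rm (b)\Rightarrow(c)}$ is clear.

$\ul{\rm (c)\Rightarrow(d)}$. The morphism $\eta\ot E$ has a right inverse, and it
has the left inverse $\mu$. So both are isomorphisms.

$\ul{\rm (d)\Rightarrow(a)}$. We have $\mu^{-1}=\eta\ot E$, hence
$\mu\sigma\mu^{-1}=\mu\circ(E\ot\eta)=\id_E$.
\end{proof}

\begin{theorem}\label{th:base}
For any algebra $A$ in $\Vv$, the following assertions are equivalent:
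\begin{enumerate}
\item $\Bb$ has a linear braiding;
\item $M\ot_AN\simeq N\ot_AM$, as linear functors $\Bb\boxtimes\Bb\to\Bb$;
\item $M\simeq F(\HH(A)\ot\HH(M))$, as linear functors $\Bb\to\Bb$;
\item $F$ has a linear right inverse;
\item $\ot_A:\ \Bb\boxtimes\Bb\to\Bb$ is an equivalence;
\item $\Xx$ is an invertible module over an idempotent algebra in $\PrV$.
\end{enumerate}
In this case the space of linear $\EE_n$-structures on $\Bb$ is contractible, for
every $2\le n\le\infty$. In particular, the linear braiding is unique and is a
symmetry.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{le:dual} to the object $\Xx$ of the homotopy category of
$\PrV$. By (I), $\eta=F$ and $t=\HH$, and $t\eta$ is the functor $\HH(A)\ot-$. So
$(2)$, $(3)$, $(4)$ and $(5)$ are the four assertions of the lemma, and they are
equivalent.

$\ul{(1)\Rightarrow(2)}$. An $\EE_2$-algebra is commutative up to homotopy.

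$\ul{(5)\Rightarrow(1)}$. The functor $F\boxtimes\Bb$ is an equivalence, so (II)
applies to $F$. For $1\le n\le\infty$, let $I_n$ be the space of $\EE_n$-algebras
$\Ee$ in $\PrV$ such that $\Ee$ is $\Bb$-local and the map $\Bb\to\Ee$ induced by
its unit is an equivalence. By (II) and (III), $I_n$ is the space of initial
$\EE_n$-algebras among the local objects, so it is contractible. Membership of
$I_n$ depends only on the underlying object and its unit, and $(\Bb,\ot_A)$
belongs to $I_1$. Hence the space of linear $\EE_n$-structures on $\Bb$ is a fiber
of the forgetful map $I_n\to I_1$, and it is contractible. This proves $(1)$ and
the last statements.

$\ul{(5)\Rightarrow(6)}$. The action of $\Bb$ makes $\Xx$ a retract of
$\Bb\boxtimes\Xx$, so $\Xx$ is $\Bb$-local. It is invertible among the local
objects, because
$\Xx\boxtimes(\Bb\boxtimes\Xx^*)\simeq\Bb\boxtimes\Bb\simeq\Bb$.

$\ul{(6)\Rightarrow(5)}$. Let $\Xx$ be invertible over the idempotent algebra
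$\Ee$. The symmetric monoidal functor $\Ee\boxtimes-$ takes $\Xx$ to an invertible
object. It therefore takes the coevaluation $F$ to an equivalence
$\Ee\to\Ee\boxtimes\Bb$. Since $\Xx$ is $\Ee$-local, so is
$\Bb=\Xx\boxtimes\Xx^*$. Thus $\Bb\simeq\Ee$, compatibly with the units. It
follows that $F\boxtimes\Bb$ is an equivalence, and so is its left inverse
$\ot_A$.
\end{proof}

Now let $k$ be a commutative ring spectrum and $\Vv=\Mod_k$. In the rest of the
paper, undecorated tensor products are derived tensor products over $k$. An
algebra $A$ over a commutative ring spectrum $Z$ is Azumaya precisely when its
module category is invertible over $\Mod_Z$, see \cite{Toen} and
\cite[Theorem 3.15]{AnG}. By (I), this means that $A\ot_Z-$ is an equivalence from
$\Mod_Z$ to the bimodules over the $Z$-algebra $A$. A spectrum is connective if
its negative homotopy groups vanish.

\begin{theorem}\label{th:conn}
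Let $k$ and $A$ be connective. Then $\Bb$ has a linear braiding if and only if $A$
is an Azumaya algebra over a connective idempotent $k$-algebra $Z$. In this case
$Z\simeq G(A)$, and $G$ is fully faithful.
\end{theorem}

\begin{proof}
Suppose that $A$ is Azumaya over an idempotent $k$-algebra $Z$. By (II),
$A$-bimodules over $k$ and over $Z$ are the same. So $F$ is the composition of
$Z\ot-:\ \Mod_k\to\Mod_Z$ and an equivalence. The functor $Z\ot-$ has the linear
inclusion $\Mod_Z\subset\Mod_k$ as a right adjoint and as a right inverse. Hence
$G$ is fully faithful, $G(A)\simeq Z$, and condition $(4)$ of
Theorem~\ref{th:base} holds.

Conversely, suppose that $\Bb$ has a linear braiding. Put $k_0=\pi_0k$ and
$A_0=\pi_0A$. The discrete $A$-bimodules are the bimodules over the $k_0$-algebra
$A_0$, and for them $\pi_0(M\ot_AN)$ is the ordinary tensor product over $A_0$. So
$A_0$ satisfies condition $(2)$ of Theorem~\ref{th:main}. Therefore $A_0$ is
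Azumaya over its center $Z_0$, and $k_0\to Z_0$ is an epimorphism.

Put $s(M)=\HH(A)\ot\HH(M)$ and $Z=s(A)$. By Theorem~\ref{th:base} and the
linearity of $s$, we have
\begin{equation}\label{eq:s}
Fs\simeq\id,\qquad sF\simeq Z\ot-.
\end{equation}
In particular, there is an equivalence of bimodules $\varphi:\ A\ot Z\to A$. The
$k$-module $Z$ is connective, and $\pi_0Z$ is the ordinary tensor square of
$A_0/[A_0,A_0]$ over $k_0$, which is a $Z_0$-module. Hence $\pi_0(A\ot Z)$ is the
ordinary tensor product of $A_0$ and $\pi_0Z$ over $Z_0$. As $A_0$ is Azumaya over
$Z_0$, every invariant element of this bimodule has the form $1\ot x$. So there is
an $x\in\pi_0Z$ with $\varphi(1\ot x)=1$.

View $x$ as a map $k\to Z$. Then $\varphi\circ F(x)$ is an endomorphism of the
left $A$-module $A$ that fixes $1\in\pi_0A$, so it is an equivalence. Hence $F(x)$
is an equivalence, and so is $sF(x)\simeq Z\ot x$. By (II), $Z$ is an idempotent
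$k$-algebra. Since $A\ot x$ is an equivalence, $A$ is local, and thus a
$Z$-algebra. By \eqref{eq:s}, $s\simeq sFs\simeq Z\ot s(-)$ takes values in
$\Mod_Z$, and $sF$ restricts to the identity there. So $F$ restricts to an
equivalence $\Mod_Z\to\Bb$, and $A$ is Azumaya over $Z$.
\end{proof}

\begin{corollary}\label{co:derived}
Let $A$ be an ordinary algebra over an ordinary commutative ring $k$, with center
$Z$. The derived $\infty$-category of $A$-bimodules has a linear braiding if and
only if ${}_A\Mm_A$ has a braiding and ${\rm Tor}^k_i(Z,Z)=0$ for all $i>0$.
\end{corollary}

\begin{proof}
Since $A$ is discrete, $\pi_iG(A)=0$ for $i>0$ and $\pi_0G(A)=Z$. If there is a
linear braiding, then $G(A)$ is a connective idempotent algebra by
Theorem~\ref{th:conn}, so it equals $Z$, and the Tor groups vanish. Applying
$\pi_0$ as in that proof shows that ${}_A\Mm_A$ is braided. Conversely, the two
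conditions and Theorem~\ref{th:main} show that $Z$ is an idempotent algebra, and
that $A$ is Azumaya over $Z$. An ordinary Azumaya algebra is also Azumaya in the
derived sense, so Theorem~\ref{th:conn} applies.
\end{proof}

A single negative homotopy group is enough to make Theorem~\ref{th:conn} fail.

\begin{example}\label{ex:sharp}
Let $k=\ZZ$, let $p$ be a prime, and let $K$ be the perfect complex $\ZZ/p$. Put
$$A=A_1\times\QQ,\qquad A_1=\End(K)=K\ot K^*.$$
The homotopy of $A$ is concentrated in degrees $0$ and $-1$. Since
$A_1\ot\QQ=0$, we have $\Bb=\Bb_1\times\Mod_\QQ$, where $\Bb_1$ consists of the
$A_1$-bimodules.

Let $\Tt\subset\Mod_\ZZ$ consist of the complexes with $p$-power torsion homology.
It has the compact generator $K^*\ot K$, with endomorphism algebra
$A_1^{\rm op}\ot A_1$. By Morita theory \cite[Theorem 7.1.2.1]{HA}, the functor
$\Hom(K^*\ot K,-)\simeq A_1\ot-$ is an equivalence $\Tt\to\Bb_1$. Let $s_1$ be its
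inverse. The functor $\QQ\ot-$ vanishes on $\Tt$, and $A_1\ot-$ vanishes on
$\Mod_\QQ$. Hence $(M_1,M_2)\mapsto s_1(M_1)\oplus M_2$ is a linear right inverse
of $F$. By Theorem~\ref{th:base}, $\Bb$ has a linear braiding.

On the other hand, $s_1(A_1)$ is the fiber of $\ZZ\to\ZZ[1/p]$, a shift of
$\ZZ/p^\infty$. Its endomorphism ring is the ring $\ZZ_p$ of $p$-adic integers.
Thus $G(A)=\ZZ_p\times\QQ$, and the second component of the counit $FG(A)\to A$ is
a map $\QQ_p\times\QQ\to\QQ$. This is not an equivalence, so $G$ is not fully
faithful. By the first paragraph of the proof of Theorem~\ref{th:conn}, which does
not use connectivity, $A$ is not Azumaya over any idempotent $\ZZ$-algebra.
\end{example}

\begin{remarks}
1. Example~\ref{ex:sharp} shows that in condition $(6)$ of Theorem~\ref{th:base}
one cannot restrict to the module categories of idempotent algebras in $\Vv$.

2. Linearity is needed for uniqueness. Let $\Vv$ consist of the $\ZZ/2$-graded
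vector spaces over $\QQ$, and let $A$ be the unit object. Then $\Bb=\Vv$ has two
symmetries, and only the given one is linear.

3. The proof of Theorem~\ref{th:base} uses the symmetry of $\Vv$. We have not
classified braidings on bimodules over a base that is only braided.
\end{remarks}

\end{document}
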